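\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\sect}[1]{\par\vspace*{0.9cm}\refstepcounter{section}%
\centerline{\large{\bf\thesection}\hspace*{0.25cm}{\sc #1}}\nopagebreak\vspace*{0.4cm}}
\newcommand{\sg}{{\sf sign}}
\newcommand{\cro}{{\sf cr}}
\newcommand{\av}{{\sf av}}
\newcommand{\ev}{{\sf ev}}
\newcommand{\df}{{\sf d}}
\newcommand{\rev}{{\rm rev}}
\begin{document}

\begin{center}
{\large\bf EVEN-WILF-EQUIVALENCE OF SUMS OF MONOTONE PATTERNS}\\[0.6cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.3cm}

\begin{footnotesize}
{\sc Abstract.} Two patterns are even-Wilf-equivalent if, in every length, they are avoided by equally many even permutations. Baxter and Jaggard conjectured in 2011 that a direct sum of two decreasing patterns of odd total length is even-Wilf-equivalent to the decreasing pattern of that length. We prove this, and show that the equivalence never holds when the total length is even. A second infinite family of equivalences settles their conjecture on $12354$ and $45321$. Together with published enumerations, this completes the classification of the patterns of length five: there are $36$ classes. The proofs rest on reading the sign of a permutation from its Robinson-Schensted shapes, and on a sign-reversing exchange of adjacent letters.
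\par
\end{footnotesize}

\sect{Introduction}

For a pattern $\sigma$, let $\av_n(\sigma)$ be the number of permutations in ${\cal S}_n$ that avoid $\sigma$, and $\ev_n(\sigma)$ the number of even ones among them. (A permutation {\it avoids} $\sigma$ if none of its subsequences is order-isomorphic to $\sigma$.) The patterns $\sigma$ and $\tau$ are {\it Wilf-equivalent} if $\av_n(\sigma)=\av_n(\tau)$ for all $n$. They are {\it even-Wilf-equivalent}, written $\sigma\equiv\tau$, if $\ev_n(\sigma)=\ev_n(\tau)$ for all $n$. Simion and Schmidt \cite{simion-schmidt} determined $\ev_n(\sigma)$ for the patterns of length three, and Baxter and Jaggard \cite{baxter-jaggard} began the systematic study of the relation $\equiv$.

Put $I_k=12\cdots k$ and $J_k=k\cdots21$. The {\it direct sum} $\sigma\oplus\tau$ consists of $\sigma$ followed by a copy of $\tau$ on larger letters. Backelin, West, and Xin \cite{bwx} proved that $J_r\oplus\tau$ and $I_r\oplus\tau$ are Wilf-equivalent for all $r$ and $\tau$. By symmetry, all the patterns $J_r\oplus I_c\oplus J_s$ of a given length, and their reverses, are therefore Wilf-equivalent.

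This fails for even permutations; for instance, $1234\not\equiv4321$. Baxter and Jaggard showed that one step of the bijection in \cite{bwx} preserves the sign, which gives $J_k\oplus\tau\equiv J_{k-1}\oplus1\oplus\tau$ for odd $k$. With this they classified the patterns of length four. Their classification for length six depended on a conjecture about $231$ and $312$, later proved by Chan \cite{chan}. For length five they found between $35$ and $39$ classes. The data led them to conjecture that $J_r\oplus J_s\equiv J_{r+s}$ whenever $r+s$ is odd \cite[Conj.~12]{baxter-jaggard}; their theorem covers the cases $r=1$ and $s=1$. We prove this conjecture together with its converse.

\begin{theo}\label{main}
Let $r,s\ge1$. Then $J_r\oplus J_s\equiv J_{r+s}$ if and only if $r+s$ is odd.
\end{theo}

They also conjectured that $12354$ is even-Wilf-equivalent to its reverse. Up to a rotation, this is the case $a=b=1$ of our second result, in which $\sigma^\rev$ denotes the reverse of $\sigma$.

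\begin{theo}\label{second}
For all $a,b\ge0$, we have $\;J_{2a}\oplus I_{2b+1}\equiv(J_{2b}\oplus I_{2a+1})^\rev$.
\end{theo}

We work with the difference
\[
\df_n(\sigma)=\sum_{\pi\in{\cal S}_n\ {\rm avoiding}\ \sigma}\sg(\pi)=2\,\ev_n(\sigma)-\av_n(\sigma).
\]
The patterns compared in each theorem are Wilf-equivalent, so only the numbers $\df_n$ are in question. Rotating the diagram of a permutation by $180^\circ$ preserves its sign, so rotating $\sigma$ preserves $\df_n(\sigma)$ and $\ev_n(\sigma)$. Reversal is a product of $\lfloor n/2\rfloor$ transpositions, so
\begin{equation}\label{reversal}
\df_n(\sigma^\rev)=(-1)^{\lfloor n/2\rfloor}\,\df_n(\sigma).
\end{equation}

Our plan is taken from Reifegerste's treatment of $321$-avoiding permutations \cite{reif1}: express the sign through the Robinson-Schensted tableaux, and cancel terms by exchanging two adjacent steps. Her sign formula was extended to all permutations in \cite{reif2} and \cite{sjostrand}, and Lam \cite{lam} derived the resulting identities from a relation $DU+UD=I$ on Young's lattice.

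In Section 2, we give the sign formula on Ferrers boards. We then use it to replace the avoidance of $J_k$ by a weight that involves only $J_{k-1}$. The new point is that this is possible for even $k$ too, where no sign-preserving bijection with the avoiders of $J_{k-1}\oplus1$ exists. In Section 3, repeated replacement shows that the numbers $\df_n(J_r\oplus I_c\oplus J_s)$ with $r+c+s=k$ are values of a single polynomial, which proves the conjecture. An involution in Section 4 shows that this polynomial is homogeneous in every second variable. This yields Theorem \ref{second} and the rest of Theorem \ref{main}. Section 5 finishes the classification for length five, and only there do we rely on published computer enumerations.

\sect{How to replace a decreasing pattern by a weight}

We draw $\pi\in{\cal S}_n$ in an $n\times n$ square, with a dot in column $i$ from the left and row $\pi_i$ from the bottom. A {\it board} of order $n$ is a set $F$ of cells of this square that is closed under moving left and down. Its {\it border} is the lattice path $z_0=(0,n),z_1,\ldots,z_{2n}=(n,0)$, with east and south steps, that separates $F$ from the other cells. For a lattice point $z$, let $R(z)$ be the rectangle with opposite corners $(0,0)$ and $z$. A {\it transversal} of $F$ is a permutation $T\in{\cal S}_n$ whose dots all lie in $F$. It {\it avoids $J_k$ in $F$} if no rectangle $R(z_v)$ contains a decreasing sequence of $k$ dots.

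The inversions of $T$ correspond to the cells of the square that have a dot to their left in the same row and a dot below them in the same column. Let $\cro_F(T)$ be the number of such cells in $F$. Every cell outside $F$ is of this kind, hence
\begin{equation}\label{crsign}
\sg(T)=(-1)^{n^2-|F|}\,(-1)^{\cro_F(T)}.
\end{equation}

We need the following facts on Fomin's growth diagrams; see \cite[Sect.~2]{krattenthaler} and \cite[Sect.~7.13]{stanley}. Attach to each lattice point $z$ the Robinson-Schensted shape of the dots in $R(z)$, and write $\lambda^v$ for the shape at $z_v$.
\begin{itemize}
\item[(G1)] The number of rows of $\lambda^v$ is the greatest length of a decreasing sequence in $R(z_v)$.
\item[(G2)] The map $T\mapsto(\lambda^0,\ldots,\lambda^{2n})$ is a bijection from the transversals of $F$ to the {\it oscillating tableaux} of $F$. These are the sequences of partitions from $\emptyset$ to $\emptyset$ that gain a box at each east step of the border and lose a box at each south step.
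\item[(G3)] Let $\rho,\mu,\nu,\lambda$ be the shapes at the southwest, northwest, southeast, and northeast corners of a cell. If the cell contains a dot, then $\rho=\mu=\nu$, and $\lambda$ is $\mu$ with a box added in row $1$. If the cell has a dot to its left and a dot below it, then $\mu$ and $\nu$ are each $\rho$ with one box added, say in rows $i$ and $j$. In this case $\lambda=\mu\cup\nu$ if $i\ne j$, and $\lambda$ is $\mu$ with a box added in row $i+1$ if $i=j$.
\end{itemize}

An index $v$ is a {\it peak} of $F$ if the border enters $z_v$ by an east step and leaves it by a south step. Let $C$ be the cell with northeast corner $z_v$. We put $F'=F\setminus\{C\}$, and let $F''$ be the board of order $n-1$ obtained by deleting the row and the column of $C$. On the border, the two steps at $z_v$ are exchanged for $F'$ and deleted for $F''$. The transversals of $F$ are of two kinds:
\begin{itemize}
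\item[(P1)] Those without a dot in $C$ are the transversals of $F'$, and $\cro_F(T)=\cro_{F'}(T)+1$.
\item[(P2)] Those with a dot in $C$ correspond, by deleting this dot, to the transversals $T''$ of $F''$, and $\cro_F(T)=\cro_{F''}(T'')$.
\end{itemize}
In the first case, the oscillating tableau for $F'$ arises by replacing the part $\mu,\lambda,\nu$ around $v$ by $\mu,\rho,\nu$. In the second case, the tableau of $T''$ arises by replacing $\mu,\lambda,\mu$ by $\mu$.

If $\beta$ is the partition $\alpha$ with a box added in row $i$, set $\varepsilon(\alpha,\beta)=(-1)^{\alpha_1+\ldots+\alpha_{i-1}}$. We give the step from $\alpha$ to $\beta$ the sign $\varepsilon(\alpha,\beta)$, and the step from $\beta$ to $\alpha$ the sign $(-1)^{i-1}\varepsilon(\alpha,\beta)$. Signs of this kind appear in \cite{lam}, and for the square board the next statement is a form of the formula of \cite{reif2,sjostrand}.

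\begin{prop}\label{sign}
For any transversal $T$ of $F$, the product of the signs of the steps of its oscillating tableau is $(-1)^{\cro_F(T)}$.
\end{prop}

\begin{proof}
We use induction on $|F|$. The case $n=0$ is trivial. Otherwise choose a peak, with cell $C$. If $C$ contains a dot, then the steps $\mu,\lambda,\mu$ take place in row $1$ and have sign $1$, so the assertion follows from (P2).

If $C$ contains no dot, then by (P1) we must show that the paths $\mu,\lambda,\nu$ and $\mu,\rho,\nu$ have opposite signs. Take $i$ and $j$ as in (G3). For $i=j$, these signs are $(-1)^i$ and $(-1)^{i-1}$. For $i\ne j$, they are
\[
(-1)^{i-1}\varepsilon(\mu,\lambda)\,\varepsilon(\nu,\lambda)\qquad\mbox{and}\qquad(-1)^{i-1}\varepsilon(\rho,\nu)\,\varepsilon(\rho,\mu).
\]
Now $\varepsilon(\mu,\lambda)$ differs from $\varepsilon(\rho,\nu)$ exactly if $i<j$, and $\varepsilon(\nu,\lambda)$ differs from $\varepsilon(\rho,\mu)$ exactly if $j<i$.
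\end{proof}

Let $N_j(T)$ be the number of dots of $T$ that have a decreasing sequence of $j$ dots strictly to their southwest. In particular, $N_0(T)$ counts all the dots. We agree that $0^0=1$.

\begin{prop}\label{replace}
Let $k\ge1$ and $t=1+(-1)^k$. For every board $F$, we have
\[
\sum_{T\ {\rm avoids}\ J_k\ {\rm in}\ F}\sg(T)\;=\;\sum_{T}\sg(T)\cdot t^{N_{k-1}(T)},
\]
where the second sum is over all transversals of $F$.
\end{prop}

For odd $k$, the right-hand side is the signed number of transversals avoiding $J_{k-1}\oplus1$, and we recover the signed form of \cite[Thm.~10]{baxter-jaggard}. For even $k$, the weight is a power of $2$. For example, let $k=2$ and let $F$ be the $3\times3$ square. The permutations $123$, $132$, $213$, $231$, $312$, $321$ then contribute $4-4-2+2+2-1=1$.

\begin{proof}
For $k=1$, both sides are $1$ if $n=0$, and $0$ otherwise. For $k\ge2$ we prove a stronger statement. Given $M\subseteq\{0,\ldots,2n\}$, call a transversal {\it admissible} if $\lambda^v$ has at most $k-2$ rows for every $v\in M$. Define
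\[
X(F,M)=\sum_{\substack{T\ {\rm admissible}\\ T\ {\rm avoids}\ J_k\ {\rm in}\ F}}(-1)^{\cro_F(T)},\qquad
Y(F,M)=\sum_{T\ {\rm admissible}}(-1)^{\cro_F(T)}\,t^{N_{k-1}(T)}.
\]
We show by induction on $|F|$ that $X(F,M)=Y(F,M)$. By (\ref{crsign}), the case $M=\emptyset$ is the proposition.

Suppose first that every peak belongs to $M$. Any rectangle of cells in $F$ lies in $R(z_v)$ for some peak $v$. So an admissible transversal avoids $J_{k-1}$ in $F$. It then avoids $J_k$ in $F$ and has $N_{k-1}=0$, and the two sums agree term by term.

Now let $v\notin M$ be a peak, and take $C$, $F'$, $F''$ as above. On the border of $F''$, the points $z_{v-1}$ and $z_{v+1}$ merge into the point of index $v-1$. Put
\[
M''=\{u:u\in M,\ u<v\}\cup\{u-2:u\in M,\ u>v\},\qquad M^*=M''\cup\{v-1\}.
\]
Both $F'$ and $F''$ have fewer cells than $F$. Hence it suffices to show that $Z=X$ and $Z=Y$ both satisfy
\begin{equation}\label{rec}
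Z(F,M)=-Z(F',M)+t\,Z(F'',M'')+(1-t)\,Z(F'',M^*).
\end{equation}

{\it The recurrence for $Y$.} The statistic $N_{k-1}$ does not depend on the board. By (P1), the transversals without a dot in $C$ therefore contribute $-Y(F',M)$. A dot in $C$ is southwest of no other dot, so deleting it does not change which other dots are counted by $N_{k-1}$. The dot itself is counted exactly if the shape of $T''$ at index $v-1$ has at least $k-1$ rows. By (P2), the transversals with a dot in $C$ thus contribute
\[
Y(F'',M^*)+t\,\bigl(Y(F'',M'')-Y(F'',M^*)\bigr).
\]

{\it The recurrence for $X$.} Since $k\ge2$, adding a box in row $1$ never creates a $k$th row. So the transversals with a dot in $C$ contribute $X(F'',M'')$. The others contribute $-X(F',M)+E$. Here $E$ is the sum of $(-1)^{\cro_{F'}(T)}$ over the admissible $T$ that avoid $J_k$ in $F'$ but not in $F$.

Let $T$ avoid $J_k$ in $F'$, so that $\mu$ and $\nu$ have at most $k-1$ rows. By (G3), $\lambda$ has $k$ rows if and only if $\mu=\nu$ and the box $\mu/\rho$ lies in row $k-1$. In this case $\mu$ has exactly $k-1$ rows. Conversely, every $\mu$ with exactly $k-1$ rows has a unique removable box in that row. Hence replacing $\mu,\rho,\mu$ by $\mu$ maps the tableaux counted by $E$ bijectively to the tableaux counted by $X(F'',M'')$ but not by $X(F'',M^*)$. The two deleted steps have total sign $(-1)^k$. By (G2) and Proposition \ref{sign},
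\[
E=(-1)^k\bigl(X(F'',M'')-X(F'',M^*)\bigr).
\]
As $(-1)^k=t-1$, this gives (\ref{rec}).
\end{proof}

\sect{Proof of Theorem \ref{main} for odd length}

Fix $k\ge1$ and variables $p_1,\ldots,p_k$. A {\it labelled permutation} is a permutation in which every dot carries a set $L\subseteq\{1,\ldots,k\}$ of labels. Such a dot has the weight
\[
\prod_{j\in L}p_j\prod_{j\notin L}(1-p_j),
\]
and the weight of the labelled permutation is the product of the weights of its dots. The weights of all labellings of a given permutation add up to $1$.

A {\it $j$-chain} is an increasing sequence of $j$ dots whose $i$th dot carries the label $i$, for $i=1,\ldots,j$. Let $W_n(p_1,\ldots,p_k)$ be the sum of sign times weight over all labelled permutations of length $n$ without a $k$-chain. Rotating by $180^\circ$ and replacing each label $j$ by $k+1-j$ shows that
\begin{equation}\label{symm}
W_n(p_1,\ldots,p_k)=W_n(p_k,\ldots,p_1).
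\end{equation}

\begin{prop}\label{values}
Let $r,c,s\ge0$ with $r+c+s=k$. Then $\df_n(J_r\oplus I_c\oplus J_s)=W_n(p_1,\ldots,p_k)$, where
\[
p_j=\left\{\begin{array}{ll}
(-1)^{j-1}&\mbox{if }j\le r,\\
1&\mbox{if }r<j\le r+c,\\
(-1)^{k-j}&\mbox{if }j>r+c.
\end{array}\right.
\]
\end{prop}

We pass from the pattern to the chain one letter at a time. For $r+s\le k$, an {\it $(r,s)$-occurrence} is an occurrence of $J_r\oplus I_{k-r-s}\oplus J_s$ whose $j$th dot carries the label $j$ whenever $r<j\le k-s$. Let $G(r,s)$ be the sum of sign times weight over the labelled permutations of length $n$ without an $(r,s)$-occurrence. Thus $G(0,0)=W_n$.

\begin{lem}\label{step}
Let $r+s\le k$.
\begin{itemize}
\item[\rm a)] If $r\ge1$ and $p_r=(-1)^{r-1}$, then $G(r,s)=G(r-1,s)$.
\item[\rm b)] If $s\ge1$ and $p_{k+1-s}=(-1)^{s-1}$, then $G(r,s)=G(r,s-1)$.
\end{itemize}
\end{lem}

\begin{proof}
{\bf a)} We adapt the colouring argument of \cite{babson-west,bwx}, which was applied to signs in \cite{baxter-jaggard}. A {\it tail} is an occurrence of $I_{k-r-s}\oplus J_s$ whose first $k-r-s$ dots carry the labels $r+1,\ldots,k-s$, respectively. Colour a cell white if some tail lies strictly to its northeast, and grey otherwise. (For $r=k$ the tail is empty, and all cells are white.) A dot has the colour of its cell. The white cells are closed under moving left and down. After deleting the rows and columns of the grey dots, the remaining white cells form a board $F$, and the white dots form a labelled transversal $T$ of $F$.

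We claim that the colouring does not change if $T$ is replaced by any other labelled transversal of $F$. If a tail contains a white dot, then another tail lies strictly northeast of that dot. Repeating this, we find a tail of grey dots northeast of any white cell. So white cells stay white. A new tail must use a dot in a formerly white cell, and every cell southwest of that dot was already white. So grey cells stay grey.

Now group the labelled permutations according to the colouring, the grey dots, and the labels of the grey dots. By the claim, the members of a group correspond to all labelled transversals $T$ of one board $F$. Within the group, the sign and the weight of a member are those of $T$ multiplied by constants.

A member has an $(r,s)$-occurrence if and only if it has a decreasing sequence of $r$ dots whose bounding rectangle has a white northeast cell. This means that $T$ does not avoid $J_r$ in $F$. Summing over the labels of $T$, we see that the group contributes to $G(r,s)$ a constant times
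\[
\sum_{T\ {\rm avoids}\ J_r\ {\rm in}\ F}\sg(T).
\]
A member has an $(r-1,s)$-occurrence if and only if one of the dots counted by $N_{r-1}(T)$ carries the label $r$. So the group contributes to $G(r-1,s)$ the same constant times
\[
\sum_T\sg(T)\cdot(1-p_r)^{N_{r-1}(T)}.
\]
Since $1-p_r=1+(-1)^r$, the two sums are equal by Proposition \ref{replace}.

{\bf b)} Apply the symmetry used for (\ref{symm}) to part a).
\end{proof}

With $p_1,\ldots,p_k$ as in Proposition \ref{values}, the lemma gives $G(r,s)=G(0,s)=G(0,0)=W_n$. Moreover, $p_j=1$ for $r<j\le r+c$, so in a labelling of nonzero weight every dot carries all of these labels. Every occurrence of $J_r\oplus I_c\oplus J_s$ is then an $(r,s)$-occurrence. Hence $G(r,s)=\df_n(J_r\oplus I_c\oplus J_s)$, which proves the proposition.

The conjecture of Baxter and Jaggard follows. If $k=r+s$ is odd, then $(-1)^{k-j}=(-1)^{j-1}$ for all $j$, and therefore
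\[
\df_n(J_r\oplus J_s)=W_n(1,-1,1,\ldots,-1,1)=\df_n(J_k).
\]

\sect{An involution, and the remaining proofs}

The polynomial $W_n$ has far fewer terms than its definition suggests.

\begin{prop}\label{homog}
As a polynomial in the variables $p_2,p_4,p_6,\ldots$, the polynomial $W_n$ is homogeneous of degree $\lfloor n/2\rfloor$. That is, every monomial that occurs has this total degree in these variables.
\end{prop}

\begin{proof}
We read a labelled permutation from left to right and keep a record as in patience sorting (see \cite{aldous-diaconis}). A {\it state} is a weakly increasing $k$-tuple $x=(x_1,\ldots,x_k)$ with entries in $\{1,\ldots,n,\infty\}$; we also set $x_0=0$. At each moment, let $x_j$ be the smallest letter that ends a $j$-chain among the dots read so far, or $\infty$ if there is none. The initial state is $e=(\infty,\ldots,\infty)$.

Let $m_{j,y}$ be the map on states that replaces $x_j$ by $y$ if $x_{j-1}<y<x_j$, and does nothing otherwise. Extend it linearly to the free $\mathbb{Z}[p_1,\ldots,p_k]$-module on the states. For given $x$ and $y$, at most one index $j$ satisfies $x_{j-1}<y<x_j$. Reading the letter $y$ changes the state only if there is such a $j$ and the new dot carries the label $j$. The new state is then $m_{j,y}x$. So the weighted sum of the new states, over all label sets of the new dot, is $U_yx$, where
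\[
U_y=1+\sum_{j=1}^kp_j\,(m_{j,y}-1).
\]
Let $\omega$ be the linear form that is $1$ on the states with $x_k=\infty$ and $0$ on the others. We obtain
\begin{equation}\label{transfer}
W_n=\sum_{\pi\in{\cal S}_n}\sg(\pi)\cdot\omega(U_{\pi_n}\cdots U_{\pi_1}e).
\end{equation}
Write $U_y=A_y+B_y$ with
\[
A_y=1+\sum_{j\ {\rm odd}}p_j\,(m_{j,y}-1),\qquad B_y=\sum_{j\ {\rm even}}p_j\,(m_{j,y}-1).
\]
The maps $m_{j,y}$ and $m_{j',y'}$ commute whenever $j$ and $j'$ have the same parity. For $j\ne j'$, neither map changes a coordinate that the other one uses. For $j=j'$, the coordinate $x_{j-1}$ stays fixed, and $m_{j,y}$ acts trivially if $y\le x_{j-1}$ and by $x_j\mapsto\min(x_j,y)$ otherwise. Consequently, the operators $A_y$ commute with each other, and so do the operators $B_y$.

Expand (\ref{transfer}) by choosing $A$ or $B$ at each of the $n$ positions, and fix one such choice. If it takes the same symbol at positions $i$ and $i+1$, then exchanging $\pi_i$ and $\pi_{i+1}$ is an involution on ${\cal S}_n$ that keeps the operator product and reverses the sign. So only the two alternating choices can contribute. Since $m_{j,y}e=e$ for $j\ge2$, we have $B_ye=0$, and the first symbol must be $A$. Thus
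\begin{equation}\label{alternate}
W_n=\sum_{\pi\in{\cal S}_n}\sg(\pi)\cdot\omega(\cdots B_{\pi_4}A_{\pi_3}B_{\pi_2}A_{\pi_1}e).
\end{equation}
Each of the $\lfloor n/2\rfloor$ factors $B$ is homogeneous of degree one in $p_2,p_4,\ldots$, and the factors $A$ do not involve these variables.
\end{proof}

Now let $k=2a+2b+1$. The vector that Proposition \ref{values} assigns to $J_{2a}\oplus I_{2b+1}$ has its entries $-1$ exactly at the even positions $j\le2a$. The vector assigned to $I_{2a+1}\oplus J_{2b}$ has them exactly at the even positions $j>2a$. So the two vectors differ by negating $p_2,p_4,\ldots$, and we get
\[
\df_n(J_{2a}\oplus I_{2b+1})=(-1)^{\lfloor n/2\rfloor}\,\df_n(I_{2a+1}\oplus J_{2b})=(-1)^{\lfloor n/2\rfloor}\,\df_n(J_{2b}\oplus I_{2a+1}),
\]
the last step by rotation. In view of (\ref{reversal}), this proves Theorem \ref{second}.

It remains to treat Theorem \ref{main} for even length. Two values of $n$ are enough.

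\begin{lem}\label{small}
For even $k\ge2$, we have
\[
W_k=-p_1\cdots p_k,\qquad W_{k+2}=p_1\cdots p_k\,(p_1p_2+p_2p_3+\ldots+p_{k-1}p_k).
\]
\end{lem}

\begin{proof}
For $n\ge2$ the signs in ${\cal S}_n$ add up to $0$. So $H_n=-W_n$ is the sum of sign times weight over the labelled permutations that do have a $k$-chain. For $n=k$ only the identity contributes, and $H_k=p_1\cdots p_k$.

Let $n=k+2$. The polynomial $H_n$ vanishes when any $p_j$ is $0$, so it is divisible by $p_1\cdots p_k$. By Proposition \ref{homog}, it is homogeneous of degree $\frac k2+1$ in the variables of even index. As $k$ is even, (\ref{symm}) gives the same for the variables of odd index. Hence
\[
H_n=p_1\cdots p_k\sum_{i\ {\rm odd},\ j\ {\rm even}}\gamma_{ij}\,p_ip_j
\]
with integers $\gamma_{ij}$.

To find them, fix $\pi$ and give the dot in column $u$ its own variables $p_{u,1},\ldots,p_{u,k}$. The derivation of (\ref{transfer}) shows that the total weight of the labellings with a $k$-chain has degree at most one in the variables of each dot. Let $\ell$ assign a single label $\ell(u)$ to each dot $u$. By inclusion-exclusion, the coefficient of $\prod_up_{u,\ell(u)}$ in this total weight is
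\[
\chi(\pi,\ell)=\sum_S(-1)^{n-|S|},
\]
summed over the sets $S$ of dots that contain a $k$-chain for $\ell$. Thus $\gamma_{ij}$ is the sum of $\sg(\pi)\chi(\pi,\ell)$ over all pairs $(\pi,\ell)$ in which the labels $i$ and $j$ are used twice and all others once. If some dot lies on no $k$-chain, then $\chi(\pi,\ell)=0$. So assume that every dot lies on a $k$-chain. Note that a dot whose label is used once lies on every $k$-chain.

If $|i-j|>1$, then of any two consecutive labels $h,h+1$ at least one is used once. So all dots labelled $h$ are southwest of all dots labelled $h+1$, and $\pi$ is a direct sum of $k$ blocks, one for each label. Switching the block labelled $i$ between $12$ and $21$ keeps $\chi$ and reverses the sign. Hence $\gamma_{ij}=0$.

If $\{i,j\}=\{h,h+1\}$, the same reasoning gives $\pi=I_{h-1}\oplus\tau\oplus I_{k-h-1}$, where $\tau\in{\cal S}_4$ carries the labels $h$ and $h+1$. So $\gamma_{ij}$ has the same value as $\gamma_{12}$ has for $k=2$. That value is $H_4(1,1)=-\df_4(12)=-\sg(4321)=-1$.
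\end{proof}

Let $k=r+s$ be even, with $r,s\ge1$. In the vector assigned to $J_k$, all products $p_jp_{j+1}$ equal $-1$. In the vector assigned to $J_r\oplus J_s$, there is the single exception $p_rp_{r+1}=1$. By Lemma \ref{small},
\[
\frac{\df_{k+2}(J_k)}{\df_k(J_k)}=k-1,\qquad\frac{\df_{k+2}(J_r\oplus J_s)}{\df_k(J_r\oplus J_s)}=k-3.
\]
Hence $J_r\oplus J_s\not\equiv J_k$, and Theorem \ref{main} is proved.

\sect{The patterns of length five}

Baxter and Jaggard \cite{baxter-jaggard} divided ${\cal S}_5$ into $39$ sets of even-Wilf-equivalent patterns. Their computation of $\ev_n$ for $n\le11$ distinguishes these sets from one another, apart from four disjoint pairs. They conjectured that the two sets in each pair are equivalent \cite[Conj.~11]{baxter-jaggard}, that is,
\begin{equation}\label{four}
12345\equiv45312,\qquad54321\equiv21354,\qquad12354\equiv45321,\qquad13524\equiv42531.
\end{equation}

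\begin{cor}
The first three equivalences in {\rm(\ref{four})} hold, and the fourth does not. Consequently, ${\cal S}_5$ has exactly $36$ even-Wilf-equivalence classes.
\end{cor}

\begin{proof}
The six patterns in the first three statements are Wilf-equivalent. Proposition \ref{values} assigns the vector $(1,-1,1,-1,1)$ to both $54321$ and $21354=J_2\oplus I_1\oplus J_2$. This gives the second equivalence, and the first follows by (\ref{reversal}). Theorem \ref{second} with $a=b=1$ says that $21345\equiv54312$, and rotating both patterns gives the third.

The patterns in the fourth statement are reverses of each other. If they were equivalent, then (\ref{reversal}) would force $\df_{14}(13524)=0$, and $\av_{14}(13524)$ would be even. But by the enumeration of Clisby, Conway, Guttmann, and Inoue \cite[Tables 1 and 3]{clisby},
\[
\av_{14}(13524)=\av_{14}(35241)=15\,739\,870\,457,
\]
which is odd. So exactly three of the four pairs merge, leaving $39-3=36$ classes.
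\end{proof}

\sect{Final remarks}

Formula (\ref{alternate}) also gives a sign-balance property. If $k$ is odd, the maps occurring in $B_y$ do not change $x_k$, so $\omega B_y=0$. Hence $W_n=0$ for every even $n\ge2$. In other words, each pattern $J_r\oplus I_c\oplus J_s$ of odd length is avoided by equally many even and odd permutations of length $n$. For $k=3$ this goes back to Simion and Schmidt \cite{simion-schmidt}.

One conjecture of \cite{baxter-jaggard} is not addressed here, namely that even-Wilf-equivalent patterns are always Wilf-equivalent. Our method compares only patterns whose Wilf-equivalence is already known.

\renewcommand{\refname}{\centerline{\normalfont\large\sc References}}
\end{document}
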